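\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Bisim}{\textsc{Bisim}}
\newcommand{\Sim}{\textsc{Sim}}
\newcommand{\LS}{\mathsf{L}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\TC}{\mathsf{TC}}
\DeclareMathOperator{\off}{off}
\DeclareMathOperator{\start}{start}

\title[Bisimulation and Simulation on Trees]{The Complexity of Bisimulation and Simulation on Trees: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ganardi, G\"oller and Lohrey proved that bisimulation and simulation on trees are $\LS$-complete in pointer representation and $\NC^1$-complete in term representation. A short proof of this theorem is given. One application of the distributive law makes the definition of bisimilarity unfold into a Boolean formula of polynomial size, which can be written down in $\TC^0$. Tree decompositions and Courcelle's theorem are not needed. The lower bounds for bisimulation are proved directly for unlabelled trees.
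\end{abstract}

\maketitle

\section{Introduction}

Evaluating a Boolean circuit is $\mathsf{P}$-complete. For formulas, where no intermediate result is used twice, a classical result of Buss gives a much better bound.

\begin{thm}[\cite{Bus87}]\label{thm-buss}
Over any fixed finite set of connectives, a variable-free Boolean formula, given as a fully parenthesised word, can be evaluated in $\NC^1$.\footnote{Only $\wedge$ and $\vee$ are needed for Theorem~\ref{thm-main}. Arbitrary connectives are covered by the theorem on parenthesis languages in \cite{Bus87}.}
\end{thm}

The recursive definition of bisimilarity on trees is not such a formula. It uses every pair of children twice, once in the forth condition and once in the back condition, and its unfolding has exponential size even for two paths. The complexity of the problem was left open by Balc\'azar, Gabarr\'o and S\'antha \cite{BGS92} and determined by Ganardi, G\"oller and Lohrey.

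\begin{thm}[\cite{GGL18}]\label{thm-main}
With respect to many-one $\AC^0$-reductions, bisimulation and simulation on edge-labelled trees are
\begin{enumerate}
\item $\LS$-complete in pointer representation, and
\item $\NC^1$-complete in term representation.
\end{enumerate}
For bisimulation, hardness holds already for unlabelled trees.
\end{thm}

The hard part is the $\NC^1$ upper bound for bisimulation, for which we know of no proof other than the original one. There, the circuit for bisimilarity is partially unfolded, a tree decomposition of the result is constructed, its ancestor relation is shown to be computable in $\TC^0$, and the $\NC^1$ version of Courcelle's theorem due to Elberfeld, Jakoby and Tantau \cite{EJT12} is applied.

We reprove Theorem~\ref{thm-main} by a direct reduction to formula evaluation. The variable $x$ for the pair of largest children occurs in just two clauses, and these can be merged:
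\begin{equation}\label{eq-dist}
(x\vee R)\wedge(x\vee C)\;\equiv\;x\vee(R\wedge C).
\end{equation}
Every pair that is still used twice at least halves the product of the two subtree sizes. The complete unfolding therefore has polynomial size, and the position of each of its symbols is an explicit sum. This one reduction gives all four upper bounds. It replaces the theorem of \cite{EJT12} by its much older special case, Theorem~\ref{thm-buss}. Our lower bounds avoid the tree isomorphism gadgets of \cite{JKMT03} and the subsequent elimination of edge labels, both of which are used in \cite{GGL18}.

Several ingredients come from earlier work. The recursion on pairs of nodes, the separate treatment of a heavy child, and the naming of copies by addresses of logarithmic length are from \cite{GGL18}. The halving argument is that of \cite{ST83}; largest children also play a special role in Lindell's algorithm for tree isomorphism \cite{Lin92}. Writing an expression in a normal form with respect to one argument is familiar from formula balancing \cite{Spi71,Bre74}. Lemma~\ref{lem-unfold} uses the standard calculation of positions in a word generated by a grammar. Related results are the $\TC^0$ unfolding of dags of logarithmic depth \cite{GL19}, and the logspace evaluation of circuits in which the product of the fan-outs along each path is polynomial \cite{GGHL13}. It is noted in \cite{GGL18} that the circuits considered there lack this path property. The new observation is that \eqref{eq-dist} restores it.

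\section{Preliminaries}

\subsection{Trees}

Trees are finite and rooted, and their edges are labelled and point away from the root. A tree is \emph{unlabelled} if only one fixed label is used. We write $u\preceq v$ if $u$ lies on the path from the root to $v$, and $u\prec v$ if moreover $u\neq v$. The \emph{size} $|u|$ is the number of nodes $v$ with $u\preceq v$. Logarithms are to base $2$.

\subsection{Computational complexity}\label{sec-complexity}

All circuit classes are $\mathsf{DLOGTIME}$-uniform. We have $\AC^0\subseteq\TC^0\subseteq\NC^1\subseteq\LS$, and the corresponding function classes are closed under composition. We use the following textbook facts \cite{BIS90,Imm99,Vol99}. In $\AC^0$ one can quantify over strings of $O(\log n)$ bits, count the ones in such a string, and do arithmetic on numbers of this length. In $\TC^0$ one can also count over sets of polynomial size and add polynomially many binary numbers. In particular, one can concatenate polynomially many words in $\TC^0$, since each word starts at the sum of the preceding lengths.

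The lower bounds start from the same two standard results as in \cite{GGL18}.
\begin{itemize}
\item[(A)] Given the edge list of a directed path and two nodes $s,t$, deciding whether $s\preceq t$ is $\LS$-hard under many-one $\AC^0$-reductions \cite{Ete97}.
\item[(B)] For $y\colon\{0,1\}^h\to\{0,1\}$ let $F(y)$ be the complete binary formula of height $h$ with $\vee$-gates at even depths, $\wedge$-gates at odd depths, and the constant $y(w)$ at the leaf $w$. Given the table of $y$, deciding whether $F(y)$ is true is $\NC^1$-hard under many-one $\AC^0$-reductions \cite{BIS90,Bus93}; see also \cite{JKMT03}.
\end{itemize}

\subsection{Tree representations}\label{sec-rep}

The \emph{pointer representation} of a tree is its list of labelled edges. A \emph{term representation} consists of an opening bracket, terms for the subtrees below the children of the root, and a closing bracket. A node is identified with its opening bracket, which carries the label of the incoming edge.

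A depth-first traversal converts pointers into a term in logspace. In a term, matching brackets can be found by counting. Hence subterms, the ancestor and parent relations, depths, sizes, and the rank of a node among its siblings are computable in $\TC^0$.

\subsection{Bisimulation and simulation}

On finite trees both relations can be defined by induction on the height. We have $u\sqsubseteq v$ ($u$ is \emph{simulated} by $v$) if for every edge $u\xrightarrow{a}u'$ there is an edge $v\xrightarrow{a}v'$ with $u'\sqsubseteq v'$. We have $u\sim v$ ($u$ and $v$ are \emph{bisimilar}) if for every edge $u\xrightarrow{a}u'$ there is an edge $v\xrightarrow{a}v'$ with $u'\sim v'$, and the same holds with $u$ and $v$ exchanged. As in \cite{GGL18}, an instance of \Bisim(Trees) or \Sim(Trees) consists of trees $T_1,T_2$, a node $u$ of $T_1$ and a node $v$ of $T_2$. The question is whether $u\sim v$ or $u\sqsubseteq v$, respectively.

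\section{Complexity of bisimulation}

The upper bounds for bisimulation come from the following reduction.

\begin{thm}\label{thm-reduction}
From terms for two trees with $n_1$ and $n_2$ nodes one can compute in $\TC^0$ a variable-free formula over $\wedge,\vee$ of length $O(n_1^2n_2^2)$ that is true if and only if the two roots are bisimilar.
\end{thm}

\begin{cor}\label{cor-upper}
\Bisim\textup{(Trees)} belongs to $\NC^1$ in term representation and to $\LS$ in pointer representation.
\end{cor}

\begin{proof}
Pass to the subterms at the two given nodes and apply Theorems~\ref{thm-reduction} and~\ref{thm-buss}. For pointer structures, first compute terms in logspace and then use $\NC^1\subseteq\LS$.
\end{proof}

\subsection{A formula for bisimilarity}\label{sec-formula}

Let $T_1,T_2$ be the two trees, and let $P$ be the set of all pairs $(u,v)$ of a node $u$ of $T_1$ and a node $v$ of $T_2$ of equal depth. Taking parents componentwise makes $P$ a tree, whose root $\rho$ is the pair of roots. Put $c_\rho=1$. For $p=(u,v)\ne\rho$ put $c_p=1$ if the edges entering $u$ and $v$ have the same label, and $c_p=0$ otherwise. We say that $p=(u,v)$ \emph{matches} if $c_p=1$ and $u\sim v$.

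For each $p=(u,v)$ we define a formula $\varphi_p$ with a variable $x_q$ for every child $q$ of $p$. If $u$ and $v$ are both leaves, then $\varphi_p=c_p$. If exactly one is a leaf, then $\varphi_p=0$. Otherwise list their children as $u_1,\dots,u_k$ and $v_1,\dots,v_l$, where in each list the leftmost child of maximal size is moved to the front. Write $x_{ij}$ for $x_{(u_i,v_j)}$ and let
\begin{equation}\label{eq-phi}
\varphi_p\;=\;c_p\wedge
\Bigl(x_{11}\vee\Bigl(\bigvee_{j>1}x_{1j}\wedge\bigvee_{i>1}x_{i1}\Bigr)\Bigr)
\wedge\bigwedge_{i>1}\bigvee_{j}x_{ij}
\wedge\bigwedge_{j>1}\bigvee_{i}x_{ij}.
\end{equation}
Here a disjunction of $m\ge0$ formulas stands for the word $(\psi_1\vee(\psi_2\vee\cdots(\psi_m\vee0)\cdots))$, and dually for conjunctions.

The \emph{unfolding} $\Phi_p$ is obtained from $\varphi_p$ by recursively replacing every $x_q$ by $\Phi_q$. Call a node $q$ \emph{doubled} if $x_q$ occurs twice in the formula of its parent, and let $d(p)$ be the number of doubled nodes $q\preceq p$.

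\begin{lem}\label{lem-formula}
For every $p\in P$, the formula $\Phi_p$ is true if and only if $p$ matches. Moreover, $2^{d(p)}\le n_1n_2$.
\end{lem}

\begin{proof}
We prove the first statement by induction on the height of $p=(u,v)$. It is clear if $u$ or $v$ is a leaf. Otherwise let $x_{ij}$ be $1$ if $(u_i,v_j)$ matches and $0$ if not. By definition, $u\sim v$ if and only if every row and every column of the matrix $(x_{ij})$ contains a $1$. By \eqref{eq-dist}, the second conjunct of \eqref{eq-phi} says this for the first row and the first column. The last two conjuncts say it for the other rows and columns.

In \eqref{eq-phi} the variable $x_{11}$ occurs once and all others occur twice. If $i>1$ then $|u|\ge|u_1|+|u_i|\ge2|u_i|$, and likewise $|v|\ge2|v_j|$ if $j>1$. So along a path in $P$ from the root, the product of the two sizes starts at $n_1n_2$, never increases, and is at least halved at every doubled node. It never falls below $1$, which gives the second statement.
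\end{proof}

\subsection{Computing the unfolding}

A \emph{system} over a fixed alphabet $\Sigma$ is a tree $P$ with root $\rho$, together with a word $\varphi_p$ for each node $p$. This word consists of letters from $\Sigma$ and the variables $x_q$ for the children $q$ of $p$, each of which occurs once or twice. Define $\Phi_p$, doubled nodes and $d(p)$ as above.

\begin{lem}\label{lem-unfold}
Let a system be given together with the ancestor relation of $P$ and a unary number $N$ such that $2^{d(p)}\le N$ for all $p$. Then $\Phi_\rho$ has length at most $N\sum_p|\varphi_p|$ and can be computed in $\TC^0$.
\end{lem}

\begin{proof}
The doubled nodes and the numbers $d(p)$ are found by counting. Let $p\preceq q$. A copy of $\varphi_q$ in the unfolding of $p$ is specified by choosing one of the two occurrences of $x_r$ for each doubled node $r$ with $p\prec r\preceq q$. If $\varphi_q$ contains $t_q$ letters from $\Sigma$, we thus have
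\[
|\Phi_p|=\sum_{q\succeq p}2^{d(q)-d(p)}\,t_q .
\]
This proves the length bound and shows that all lengths are computable in $\TC^0$.

Give each letter from $\Sigma$ weight $1$ and each variable $x_q$ weight $|\Phi_q|$. Let $\off(p,i)$ be the total weight of the symbols preceding the $i$-th symbol of $\varphi_p$. For a string $s$ of $\lfloor\log N\rfloor$ bits and a node $r$ with parent $r'$, let $i_s(r)$ be the index at which $x_r$ occurs in $\varphi_{r'}$. If $r$ is doubled, bit number $d(r)$ of $s$ decides which of the two occurrences is meant. The doubled nodes on a path have distinct values of $d$, all between $1$ and $\lfloor\log N\rfloor$, so every choice of occurrences along the path is made by some $s$. Counting positions from $0$, the unfolded copies of $\varphi_q$ in $\Phi_\rho$ therefore begin exactly at the positions
\[
\start(q,s)=\sum_{\rho\prec r\preceq q}\off\bigl(r',i_s(r)\bigr).
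\]
Hence position $z$ of $\Phi_\rho$ carries $a\in\Sigma$ if and only if there are $q,s,i$ such that the $i$-th symbol of $\varphi_q$ is $a$ and $z=\start(q,s)+\off(q,i)$. There are polynomially many triples $(q,s,i)$, and all sums have polynomially many terms. So this is a $\TC^0$ condition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-reduction}]
The ancestor relation of the tree $P$ from Section~\ref{sec-formula} is the componentwise one. By Section~\ref{sec-rep} we can compute in $\TC^0$ the set $P$, this relation, the bits $c_p$ and the lists of children. A constant number of rounds of concatenation then produces all words $\varphi_p$. The length of \eqref{eq-phi} is linear in the number $kl$ of children of $p$, so $\sum_p|\varphi_p|=O(|P|)=O(n_1n_2)$. By Lemma~\ref{lem-formula}, the formula $\Phi_\rho$ has the required truth value, and Lemma~\ref{lem-unfold} applies with $N=n_1n_2$.
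\end{proof}

\subsection{Lower bounds}

For the term representation we adapt to trees an idea from the $\mathsf{P}$-hardness proof in \cite{BGS92}: if every gate has an argument with the neutral value, then the value of a gate determines the set of values of its arguments. The redirected edge in the pointer case is a reduced form of a construction in \cite{JKMT03}.

\begin{thm}\label{thm-lower}
Under many-one $\AC^0$-reductions, bisimulation on unlabelled trees is $\LS$-hard in pointer representation and $\NC^1$-hard in term representation.
\end{thm}

\begin{proof}
\emph{Pointer representation.} Take an instance of (A). Let $T_1$ be the given path with a new first node $r$. Let $T_2$ arise from $T_1$ by replacing the edge that enters $s$ by $(r,s)$. Both trees are computable in $\AC^0$. In each of them the subtree at $t$ is a path. If $s\preceq t$ in the given instance, these two paths are equal. Otherwise the one in $T_2$ is strictly shorter. So the two copies of $t$ are bisimilar if and only if $s\preceq t$.

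\emph{Term representation.} Take an instance $y$ of (B). Let $e_j$ be the neutral value for the gates at depth $j$, that is, $0$ for $\vee$ and $1$ for $\wedge$. Extend $F(y)$ to a complete $4$-ary formula with the same gate type at each depth. Its nodes are the words over $\{0,1,2,3\}$ of length at most $h$. Every new leaf has a unique form $wcw'$ with $c\in\{2,3\}$ and $w'\in\{0,1\}^*$, and we give it the value $e_{|w|}$.

By induction on the height, each node has the same value as the binary formula below it that uses only the digits $0$ and $1$. Indeed, for a gate $w$, all leaves of the binary formulas below $w2$ and $w3$ carry $e_{|w|}$. So these two children have the neutral value and can be dropped. In particular, the root has the value of $F(y)$. Moreover, the set of values of the children of a gate at depth $j$ is
\begin{equation}\label{eq-values}
\{e_j\}\ \text{ if the gate has value }e_j,\qquad\{0,1\}\ \text{ otherwise.}
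\end{equation}

Let $U(y)$ be the unlabelled tree obtained from the $4$-ary formula by replacing each leaf of value $0$ by \texttt{((()))} and each leaf of value $1$ by \texttt{(()())}. For any $y,y'$, a formula node of $U(y)$ and a formula node of $U(y')$ at the same depth are bisimilar if and only if they have the same value. This is clear at depth $h$. At a smaller depth, by induction, the nodes are bisimilar if and only if their children have the same set of values, and \eqref{eq-values} applies. Thus $F(y)$ is true if and only if the roots of $U(y)$ and $U(\mathbf 1)$ are bisimilar, where $\mathbf 1$ is the constant function.

It remains to write down the terms. The subterm of a formula node at depth $h-k$ has length $\ell_k$, where $\ell_0=6$ and $\ell_k=4\ell_{k-1}+2$, so $\ell_k=(20\cdot4^k-2)/3$. The subterm of the node $w_1\cdots w_j$ begins at position
\begin{equation}\label{eq-pos}
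\sum_{i=1}^j(1+w_i\ell_{h-i})
= j+\frac13\Bigl(20\sum_{i=1}^j w_i4^{h-i}-2\sum_{i=1}^j w_i\Bigr).
\end{equation}
On the right, the first sum is the number with base-$4$ digits $w_1\cdots w_j0\cdots0$, and the second is its digit sum. Since $h$ is logarithmic in the input length, these positions, the lengths $\ell_k$ and the leaf values are computable in $\AC^0$. Quantifying over the formula nodes now gives the bracket at each position.
\end{proof}

\section{Further applications}

The upper bounds in \cite{GGL18} are deduced from two results on \emph{tree-shaped circuits}. We did not need these results, but they follow by the same method. Such a circuit is a tree $P$ with a formula $\varphi_p$ over $\wedge,\vee,\neg$ at each node $p$, whose variables are the $x_q$ for the children $q$ of $p$. Its value is that of the unfolding at the root. It has \emph{width} at most $m$ if no variable occurs more than $m$ times.

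\begin{thm}[\cite{GGL18}]
Let $m,n\ge2$. A tree-shaped circuit of width at most $m$ with $n$ formulas of size at most $s$ can be evaluated in space $O(\log s+\log n\cdot\log m)$. If $m$ is fixed and $P$ and the formulas are given as terms, it can be evaluated in $\NC^1$.
\end{thm}

\begin{proof}
For an inner node $p$, let $x$ be the variable of its first child of maximal size, and let $\varphi^b$ be $\varphi_p$ with $x$ replaced by $b\in\{0,1\}$. Replace $\varphi_p$ by the equivalent formula $\varphi^0\oplus(x\wedge(\varphi^0\oplus\varphi^1))$. Now $x$ occurs once, and every other variable at most $3m$ times. Let $M$ be the least power of two with $M\ge3m$, and add disjuncts $(0\wedge x_q)$ until every other variable occurs exactly $M$ times. The corresponding children have size at most $|p|/2$, so a path contains at most $\log n$ of them.

Lemma~\ref{lem-unfold} holds with $M$ occurrences in place of two: in its proof, replace powers of $2$ by powers of $M$, and bits by blocks of $\log M$ bits. We apply it with $N=M^{\lfloor\log n\rfloor}$. For fixed $m$ the number $N$ is polynomial in $n$ and the rewriting above is in $\TC^0$, so Theorem~\ref{thm-buss} gives the second claim. In general, we run the resulting logspace algorithm on the rewritten system and the unary number $N$, recomputing its input symbols on demand. This takes space $O(\log(snMN))=O(\log s+\log n\cdot\log m)$.
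\end{proof}

\section{Complexity of simulation}

Together with Corollary~\ref{cor-upper} and Theorem~\ref{thm-lower}, the next result completes the proof of Theorem~\ref{thm-main}. The $\NC^1$ lower bound is essentially the formula case of the reduction from circuits in \cite[Section~5.2]{GGL18}.

\begin{thm}
Under many-one $\AC^0$-reductions, \Sim\textup{(Trees)} is $\LS$-complete in pointer representation and $\NC^1$-complete in term representation.
\end{thm}

\begin{proof}
For the upper bounds, modify Section~\ref{sec-formula} as follows. For $p=(u,v)$ let $\varphi_p=c_p$ if $u$ is a leaf, let $\varphi_p=0$ if only $v$ is a leaf, and let $\varphi_p=c_p\wedge\bigwedge_i\bigvee_jx_{ij}$ otherwise. By induction, $\Phi_p$ is true if and only if $c_p=1$ and $u\sqsubseteq v$. No node is doubled, so Lemma~\ref{lem-unfold} applies with $N=1$, and we conclude as in Corollary~\ref{cor-upper}.

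For $\LS$-hardness the trees $T_1,T_2$ from the proof of Theorem~\ref{thm-lower} work unchanged, because a path is simulated by an equal path but not by a shorter one.

For $\NC^1$-hardness take an instance $y$ of (B), and turn $F(y)$ into a labelled tree $V(y)$. The right edge leaving an $\wedge$-gate gets the label $b$, and all other edges get $a$. Below each leaf $w$ add one edge, labelled $a$ if $y(w)=1$ and $b$ otherwise. Let $w'$ in $V(\mathbf 1)$ and $w$ in $V(y)$ be formula nodes of equal depth. We claim that $w'\sqsubseteq w$ if and only if $w$ has value $1$ in $F(y)$. This is clear at depth $h$. At a $\vee$-gate, each child of $w'$ must be simulated by some child of $w$, which by induction means that some child of $w$ has value $1$. At an $\wedge$-gate, the labels make the condition equivalent to $w'0\sqsubseteq w0$ and $w'1\sqsubseteq w1$, which means that both children of $w$ have value $1$.

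Applied to the roots, the claim gives the reduction. The terms are computed in $\AC^0$ as in \eqref{eq-pos}: now $\ell_k=6\cdot2^k-2$, and the node $w_1\cdots w_j$ begins at position $j+6\sum_iw_i2^{h-i}-2\sum_iw_i$.
\end{proof}

\section{Conclusion}

Once the two clauses containing the pair of largest children are merged, bisimilarity of two trees unfolds into a formula of length $O(n_1^2n_2^2)$, and both upper bounds follow from formula evaluation. The argument uses that both inputs are trees, so that each pair of nodes has at most one parent. It does not address the results of \cite{GGL18} on other graph classes, or the question raised there whether bisimulation on graphs of bounded tree-width is in $\NC$.

\begin{thebibliography}{GGHL13}

\bibitem[BGS92]{BGS92}
J.~L. Balc\'azar, J.~Gabarr\'o, and M.~S\'antha.
Deciding bisimilarity is P-complete.
\emph{Formal Aspects of Computing}, 4(6A):638--648, 1992.

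\bibitem[BIS90]{BIS90}
D.~A.~M. Barrington, N.~Immerman, and H.~Straubing.
On uniformity within $\mathrm{NC}^1$.
\emph{J. Comput. Syst. Sci.}, 41(3):274--306, 1990.

\bibitem[Bre74]{Bre74}
R.~P. Brent.
The parallel evaluation of general arithmetic expressions.
\emph{J. ACM}, 21(2):201--206, 1974.

\bibitem[Bus87]{Bus87}
S.~R. Buss.
The Boolean formula value problem is in ALOGTIME.
In \emph{Proc. STOC 1987}, pages 123--131.

\bibitem[Bus93]{Bus93}
S.~R. Buss.
Algorithms for Boolean formula evaluation and for tree contraction.
In \emph{Arithmetic, Proof Theory, and Computational Complexity}. Oxford University Press, 1993.

\bibitem[EJT12]{EJT12}
M.~Elberfeld, A.~Jakoby, and T.~Tantau.
Algorithmic meta theorems for circuit classes of constant and logarithmic depth.
In \emph{Proc. STACS 2012}, pages 66--77.

\bibitem[Ete97]{Ete97}
K.~Etessami.
Counting quantifiers, successor relations, and logarithmic space.
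\emph{J. Comput. Syst. Sci.}, 54(3):400--411, 1997.

\bibitem[GGHL13]{GGHL13}
M.~Grohe, B.~Gru{\ss}ien, A.~Hernich, and B.~Laubner.
L-recursion and a new logic for logarithmic space.
\emph{Log. Methods Comput. Sci.}, 9(1), 2013. arXiv:1212.6567.

\bibitem[GGL18]{GGL18}
M.~Ganardi, S.~G\"oller, and M.~Lohrey.
The complexity of bisimulation and simulation on finite systems.
\emph{Log. Methods Comput. Sci.}, 14(4:5), 2018. arXiv:1806.00256.

\bibitem[GL19]{GL19}
M.~Ganardi and M.~Lohrey.
A universal tree balancing theorem.
\emph{ACM Trans. Comput. Theory}, 11(1), 2019. arXiv:1704.08705.

\bibitem[Imm99]{Imm99}
N.~Immerman.
\emph{Descriptive Complexity}. Springer, 1999.

\bibitem[JKMT03]{JKMT03}
B.~Jenner, J.~K\"obler, P.~McKenzie, and J.~Tor\'an.
Completeness results for graph isomorphism.
\emph{J. Comput. Syst. Sci.}, 66(3):549--566, 2003.

\bibitem[Lin92]{Lin92}
S.~Lindell.
A logspace algorithm for tree canonization.
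In \emph{Proc. STOC 1992}, pages 400--404.

\bibitem[Spi71]{Spi71}
P.~M. Spira.
On time-hardware complexity tradeoffs for Boolean functions.
In \emph{Proc. 4th Hawaii Int. Conf. on System Sciences}, pages 525--527, 1971.

\bibitem[ST83]{ST83}
D.~D. Sleator and R.~E. Tarjan.
A data structure for dynamic trees.
\emph{J. Comput. Syst. Sci.}, 26(3):362--391, 1983.

\bibitem[Vol99]{Vol99}
H.~Vollmer.
\emph{Introduction to Circuit Complexity}. Springer, 1999.

\end{thebibliography}

\end{document}
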